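\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}
\title{Hunting a rabbit: a short proof of NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{hunting number} $h(G)$ is the least number of shots per round with which one can be sure to hit an invisible rabbit that crosses an edge of the graph $G$ after every round. Ben-Ameur, Gahlawat and Maddaloni showed, through a chain of three reductions, that computing $h(G)$ is NP-hard even for simple bipartite graphs.\\
We prove their theorem by one direct reduction from \textsc{Clique}, which attaches four stable sets to the incidence graph of the instance. If the clique exists, the hunters win in eight rounds. If it does not, counting the possible positions of the rabbit shows that they never win.
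\end{abstract}
\end{frontmatter}

\section{Introduction}

The hunters and rabbit game opposes $k$ hunters to a rabbit hidden on a vertex of an undirected graph $G$. A round consists of one shot by each hunter, at any vertex of the graph. A rabbit that is not hit has to jump to a neighboring vertex, unseen, before the next round. The least $k$ for which the hunters can guarantee a hit is the \emph{hunting number} $h(G)$.

For instance, take a path $v_1\dots v_6$. Four shots at $v_2,v_3,v_4,v_5$ hit any rabbit that started on a vertex of even index, and the same shots in the opposite order then deal with the odd indices. Our reduction is built on this example.

The graphs on which a single hunter wins were determined in \cite{BW,Has}. The hunting number was studied for grids and trees in \cite{AFGP} and for hypercubes in \cite{BG}. NP-hardness was established for a monotone variant in \cite{DFGN} and for directed graphs in \cite{BMdir}. For the original game, it is the main theorem of Ben-Ameur, Gahlawat and Maddaloni \cite{BGM}: computing $h(G)$ is NP-hard, even if $G$ is simple and bipartite.

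We know of three proofs of this theorem. In \cite{BGM}, \textsc{3-partition} is reduced to a game with restricted starting positions; a second reduction lifts the restriction at the price of adding loops, and a third one makes the graph simple and bipartite. In \cite{ASS}, \textsc{Bin Packing} is reduced to a time-limited version of the firefighting game (where the rabbit may stay still); a timed fuse gadget removes the time limit, and a last transformation leads to hunters and rabbit. Recently, Ben-Ameur and Maddaloni \cite{BMpspace} obtained the stronger result that deciding $h(G)\le k$ is PSPACE-complete. They simulate inverse automata in the game with restricted starting positions, and then apply the last two reductions of \cite{BGM}. Each of these proofs has to show that its gadgets force an arbitrary winning strategy to behave in a prescribed way.

\smallskip
\noindent\textbf{Contributions and paper organization.}\\
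We give a single reduction from \textsc{Clique} to the game on simple bipartite graphs. It uses no auxiliary game and no analysis of forced moves: all that the lower bound needs to know about a strategy is the number of shots per round. The only result we take for granted is the NP-hardness of \textsc{Clique} \cite{Karp}.

Two known ideas are involved. The first is that vertex expansion keeps the rabbit territory large. It was used for grids in \cite{AFGP}, and later in \cite{BG,BL,ASS}. The second is to view a clique of size $s$ as a set of $\binom{s}{2}$ edges that avoid all but $s$ vertices, as in the classical hardness proof for \textsc{Balanced Complete Bipartite Subgraph} \cite{Joh}. Our contribution is a graph on which the hunters win as soon as the expansion condition fails.

Section~\ref{sec:nota} fixes the notation and Section~\ref{sec:prel} proves two elementary lemmas. The reduction and its consequences are in Section~\ref{sec:comp}, and Section~\ref{sec:concl} discusses its limits.

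\section{Notation and terminology}
\label{sec:nota}

All graphs are finite, undirected and simple. For a set $A$ of vertices, $N(A)$ is the union of the neighborhoods of its elements. Two disjoint sets are \emph{fully connected} when all edges between them are present.

As in \cite{BGM}, a \emph{strategy} for $k$ hunters is a sequence $W_1,\dots,W_T$ of sets of at most $k$ vertices, where $W_t$ is shot in round $t$. A walk $v_1,\dots,v_t$ \emph{survives} if $v_i\notin W_i$ for all $i\le t$. The last vertices of these walks form the \emph{rabbit territory} $R_t$, so that
\[
R_1=V(G)\setminus W_1,\qquad R_{t+1}=N(R_t)\setminus W_{t+1}.
\]
The strategy is \emph{winning} if $R_T=\emptyset$. Thus $h(G)$ is the least $k$ for which a winning strategy exists. We write $h(G,l)$ for the least such $k$ when $T\le l$ is required.

\section{Preliminary results}
\label{sec:prel}

In this section $G$ is a bipartite graph with sides $X$ and $Y$. The first lemma lets the hunters assume that the rabbit starts in $X$. It is a variant of \cite[Lemma~1]{AFGP}, proved by the reversal of walks also used in \cite{BMdir,BGM}.

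\begin{lemma}\label{lem:side}
If no walk $v_1,\dots,v_T$ with $v_1\in X$ survives $W_1,\dots,W_T$, then the strategy $W_1,\dots,W_T,W_T,\dots,W_1$ is winning.
\end{lemma}
\begin{proof}
This strategy is a palindrome, so if a walk $v_1,\dots,v_{2T}$ survives it, then so does the reverse walk. As $v_1$ and $v_{2T}$ are on different sides, one of the two walks starts in $X$, contrary to the assumption.
\end{proof}

The second lemma is the expansion argument of \cite{AFGP}, with a separate threshold for each side.

\begin{lemma}\label{lem:count}
Let $k,p,q$ be positive integers with $|X|=k+2p-1$ and $|Y|=k+2q-1$. If there is an edge between every set of $p$ vertices of $X$ and every set of $q$ vertices of $Y$, then $h(G)>k$.
\end{lemma}
\begin{proof}
If $A\subseteq X$ and $|A|\ge p$, then at most $q-1$ vertices of $Y$ lie outside $N(A)$, hence $|N(A)|\ge k+q$. In the same way, $|N(B)|\ge k+p$ whenever $B\subseteq Y$ and $|B|\ge q$. Take any strategy for $k$ hunters. We have $|R_1\cap X|\ge 2p-1\ge p$, and each round removes at most $k$ vertices. By induction, $|R_t\cap X|\ge p$ for odd $t$ and $|R_t\cap Y|\ge q$ for even $t$. The territory is therefore never empty.
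\end{proof}

\section{On the hardness of computing $h(G)$}
\label{sec:comp}

An instance of \textsc{Clique} consists of a graph $H=(V,E)$ and an integer $s$, and asks whether $H$ has a clique of size $s$. We may suppose that $3\le s<|V|$, the other cases being trivial. We may also suppose that $|V|=|E|$: add disjoint copies of $K_{3,3}$ until $|E|\ge|V|$, and then isolated vertices until equality holds. No new vertex is in a triangle, so the answer is unchanged. Put
\[
k=|V|=|E|,\qquad p=k-s,\qquad q=\binom{s}{2}.
\]

\smallskip
\noindent\textbf{Construction of $G$.} Take four new sets $P,P',Q,Q'$ of sizes $p$, $p-1$, $q$, $q-1$, respectively. The two sides of $G$ are
\[
X=V\cup P\cup P'\qquad\text{and}\qquad Y=E\cup Q\cup Q'.
\]
Fully connect every two consecutive sets in the list $Q',V,Q,P,E,P'$, and join each $e\in E$ to its two endpoints in $V$ (see Figure~\ref{fig:G}).

\begin{figure}[htbp]
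\centering
\begin{tikzpicture}[x=2cm,blk/.style={draw,circle,minimum size=10mm,inner sep=0pt}]
\node[blk]              (Q1) at (0,0) {$Q'$};
\node[blk,fill=gray!25] (V)  at (1,0) {$V$};
\node[blk]              (Q)  at (2,0) {$Q$};
\node[blk,fill=gray!25] (P)  at (3,0) {$P$};
\node[blk]              (E)  at (4,0) {$E$};
\node[blk,fill=gray!25] (P1) at (5,0) {$P'$};
\draw[very thick] (Q1)--(V)--(Q)--(P)--(E)--(P1);
\draw[dashed] (V) to[bend left=35] node[above] {\small incidences of $H$} (E);
\node at (0,-0.9) {$q-1$};
\node at (1,-0.9) {$k$};
\node at (2,-0.9) {$q$};
\node at (3,-0.9) {$p$};
\node at (4,-0.9) {$k$};
\node at (5,-0.9) {$p-1$};
\end{tikzpicture}
\caption{The graph $G$. Each circle is a stable set, with its size below it. Solid lines are full connections, and the gray sets form $X$.}
\label{fig:G}
\end{figure}

\begin{proposition}\label{prop:red}
If $H$ has a clique of size $s$, then $h(G,8)\le k$. Conversely, if $h(G)\le k$, then $H$ has a clique of size $s$.
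\end{proposition}
\begin{proof}
Let $S\subseteq V$ be a clique of size $s$, and let $F\subseteq E$ consist of its $q$ edges. Against a rabbit starting in $X$, the hunters play as follows.
\[
\begin{array}{c|c|c|c}
t & \text{rabbit before the shots} & W_t & \text{rabbit after the shots}\\ \hline
1 & V\cup P\cup P' & V                    & P\cup P'\\
2 & E\cup Q        & (E\setminus F)\cup Q & F\\
3 & S\cup P\cup P' & S\cup P              & P'\\
4 & E              & E                    & \emptyset
\end{array}
\]
Each row follows from the previous one, since in $G$ we have $N(P\cup P')=E\cup Q$, $N(F)=S\cup P\cup P'$ and $N(P')\subseteq E$. Each $W_t$ has size $k$, since $|Q|=|F|$ and $s+p=k$. Lemma~\ref{lem:side} now gives $h(G,8)\le k$.

Conversely, let $h(G)\le k$. By Lemma~\ref{lem:count}, there are sets $A\subseteq X$ and $B\subseteq Y$, of sizes $p$ and $q$, with no edge between them. As $|P'|<p$, the set $A$ meets $V\cup P$, so $B$ avoids $Q$. As $|Q'|<q$, the set $B$ then meets $E$, so $A\subseteq V$. This in turn gives $B\subseteq E$. Hence $B$ is a set of $\binom{s}{2}$ edges of $H$ whose endpoints all lie in $V\setminus A$. Since $|V\setminus A|=s$, the set $V\setminus A$ is a clique.
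\end{proof}

The main theorem of \cite{BGM} follows.

\begin{theorem}\label{th:main}
Deciding whether $h(G)\le k$, and hence computing $h(G)$, is NP-hard for simple bipartite graphs.
\end{theorem}
\begin{proof}
The graph $G$ is simple, bipartite and connected, and is built in polynomial time. By Proposition~\ref{prop:red}, $h(G)\le k$ if and only if $H$ has a clique of size $s$.
\end{proof}

We close the section with two consequences. It is shown in \cite{BGM} that $h(G,l)$ is NP-hard to compute in general graphs for every $l\ge 2$, whereas $h(G,2)$ can be computed in polynomial time in bipartite graphs. For $l\ge 8$ we have $h(G)\le h(G,l)\le h(G,8)$, so Proposition~\ref{prop:red} complements these results as follows.

\begin{corollary}\label{cor:time}
For every fixed $l\ge 8$, computing $h(G,l)$ is NP-hard for simple bipartite graphs.
\end{corollary}

The refinements of Theorem~\ref{th:main} given in \cite{BGM} follow by essentially the transformations used there. We include the argument for completeness.

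\begin{corollary}[\cite{BGM}]
Fix $\epsilon>0$. For simple graphs of order $n$, it is NP-hard to approximate the hunting number $h$ with additive error $O(n^{1-\epsilon})$. Computing $h$ remains NP-hard under either of the restrictions $h=O(n^{\epsilon})$ and $n-h=O(n^{\epsilon})$.
\end{corollary}
\begin{proof}
Let $G$ and $k$ be as above, let $m$ be the order of $G$, and put $c=\lceil 1/\epsilon\rceil$. Form $G_r$ by replacing each vertex by $r$ nonadjacent copies and each edge by a full connection. If $h(G)\le k$, then shooting at all copies gives $h(G_r)\le rk$. If $h(G)>k$, then $h(G_r)\ge r(k+1)$. Indeed, fewer hunters shoot all the copies of at most $k$ vertices per round, and a walk of $G$ surviving these sets lifts to a surviving walk of $G_r$. For $r=m^c$, the order $n=m^{c+1}$ of $G_r$ satisfies $n^{1-\epsilon}\le r/m^{\epsilon}=o(r)$. This proves the first statement.

Adding $m^c$ components isomorphic to $K_2$ to $G$ preserves the hunting number, because components can be cleared one at a time. The resulting graph has $h\le m\le n^{\epsilon}$.

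Finally, fully connect $G_2$ to a new clique $Z$ of size $z=m^c$. The rabbit can always move to $Z$ in a round that leaves two of its vertices unshot. Hence $h\ge z-1$ and $n-h\le 2m+1=O(n^{\epsilon})$. If $h(G)\le k$, then $2k+z$ hunters win by clearing $G_2$ while shooting at all of $Z$. If $h(G)>k$, they lose. In the rounds that leave at most one vertex of $Z$ unshot, at most $2k+1<h(G_2)$ shots fall in $G_2$. The rabbit fixes a walk of $G_2$ that survives the shots of these rounds, agrees with it in these rounds, and spends the others in $Z$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

On the graphs of Proposition~\ref{prop:red}, $k$ hunters win in eight rounds or not at all. NP-hardness thus does not depend on the superpolynomially long strategies found in \cite{ASS}. For the same reason, our instances have short certificates, and the reduction does not yield the PSPACE-hardness proved in \cite{BMpspace}.

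Corollary~\ref{cor:time} leaves aside the time limits $3\le l\le 7$ in bipartite graphs. The number of hunters in our reduction also grows with the instance, so the question raised in \cite{BGM} about a fixed number $k\ge 2$ of hunters is not affected.

\begin{thebibliography}{99}

\bibitem{AFGP}
T.~V. Abramovskaya, F.~V. Fomin, P.~A. Golovach, and M.~Pilipczuk.
How to hunt an invisible rabbit on a graph.
\emph{European Journal of Combinatorics}, 52:12--26, 2016.

\bibitem{ASS}
J.~Althoetmar, J.~Schade, and T.~Sch\"urenberg.
Complexity of firefighting on graphs.
In \emph{WG 2026}, LIPIcs 376, article 4, 2026. arXiv:2505.11082.

\bibitem{BGM}
W.~Ben-Ameur, H.~Gahlawat, and A.~Maddaloni.
Hunting a rabbit: complexity, approximability and some characterizations.
arXiv:2502.15982. Preliminary version in \emph{COCOON 2025}, LNCS 15983.

\bibitem{BMdir}
W.~Ben-Ameur and A.~Maddaloni.
Complexity results for a cops and robber game on directed graphs.
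\emph{Networks}, 86(2):144--156, 2025.

\bibitem{BMpspace}
W.~Ben-Ameur and A.~Maddaloni.
PSPACE-completeness of the Hunters and Rabbit game.
arXiv:2610.18537, 2026.

\bibitem{BL}
A.~Bernshteyn and E.~Lee.
Searching for an intruder on graphs and their subdivisions.
\emph{Electronic Journal of Combinatorics}, 29(3), 2022. arXiv:2104.01739.

\bibitem{BG}
J.~Bolkema and C.~Groothuis.
Hunting rabbits on the hypercube.
\emph{Discrete Mathematics}, 342(2):360--372, 2019.

\bibitem{BW}
J.~R. Britnell and M.~Wildon.
Finding a princess in a palace: a pursuit-evasion problem.
\emph{Electronic Journal of Combinatorics}, 20(1):P25, 2013.

\bibitem{DFGN}
T.~Dissaux, F.~Fioravantes, H.~Gahlawat, and N.~Nisse.
Further results on the Hunters and Rabbit game through monotonicity.
arXiv:2309.16533, 2023.

\bibitem{Has}
J.~Haslegrave.
An evasion game on a graph.
\emph{Discrete Mathematics}, 314:1--5, 2014.

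\bibitem{Joh}
D.~S. Johnson.
The NP-completeness column: an ongoing guide.
\emph{Journal of Algorithms}, 8(3):438--448, 1987.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\end{thebibliography}

\end{document}
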